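\documentclass[a4paper,10pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=0.9in,vmargin=0.9in]{geometry}
\usepackage{hyperref}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\reg}{reg}
\newcommand{\mc}{\mathcal}
\newcommand{\mbb}{\mathbb}
\newcommand{\FS}{\mathcal{O}}
\newcommand{\perm}{\mathfrak{S}}
\newcommand{\tens}{\otimes}
\newcommand{\sgn}{\mathrm{sgn}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pps}[theorem]{Proposition}
\newtheorem{crl}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notat}[theorem]{Notation}
\newtheorem*{conventions}{Conventions}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Vanishing and regularity for diagonal ideals\\ in arbitrary dimension}
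\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a smooth projective variety of dimension $d$ and let $A$ be a very ample line bundle on $X$. We prove a vanishing theorem for every ideal sheaf on $X^n$ formed from the ideals of the pairwise diagonals by sums, products and intersections. In particular, if $Y$ is any union of partial diagonals, the $k$-th ordinary and symbolic powers of its ideal become globally generated and have no higher cohomology once each factor is twisted by $K_X\tens A^{2d+k(n-1)}$. For $X=\mbb P^d$ the twist $\FS(k(n-1))$ is enough, and it gives the exact multigraded regularity of the $k$-th power of the ideal of the big diagonal. This answers, in every dimension, a question of Scala, who bounded the regularity of these powers for at most seven points on a surface. We deduce effective vanishing and projective normality for determinant line bundles on Hilbert schemes of points on a surface. We also show that the degree $t$ Betti numbers of all secant varieties of $X$, embedded by $K_X\tens A^m$, are polynomial in $m$ for $m\geq 2d+t-1$.
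\end{abstract}

\section*{Introduction}
Let $X$ be a smooth projective variety of dimension $d\geq 1$ and let $n\geq 2$. A partition $\Pi$ of $\{1,\dots,n\}$ determines a partial diagonal $\Delta_\Pi\subseteq X^n$, on which coordinates in the same block agree. The union of the pairwise diagonals $\Delta_{ij}$ is the big diagonal $\Delta_n$. The question addressed in this article is how positive a line bundle $L$ has to be for the ideal of a union of partial diagonals, twisted by $L^{\boxtimes n}$, to have no higher cohomology.

For a surface, this is a question about Hilbert schemes. Scala \cite[Theorem 1.8]{Sca15a} showed, using Haiman's work \cite{Hai01}, that the ideals $\mc I^k_{\Delta_n}$ correspond to powers of the determinant line bundle on $X^{[n]}$ under the derived McKay correspondence. He then bounded their regularity by a vanishing theorem on the blow-up of $X^n$ along $\Delta_n$ \cite[Theorem 4.8]{Sca15a}. The argument needs this blow-up to be log-canonical, which is true for $n\leq 7$ and false for $n\geq 9$ \cite{Sca15b}. Scala asked whether his bound persists for all $n$ and, if not, what should replace it \cite[Remark 4.12]{Sca15a}. For $d\geq 3$ the Hilbert scheme is in general singular, and even the starting point of this method is missing.

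A second motivation comes from syzygies. The theorem of Ein and Lazarsfeld \cite{EL93} on property $N_p$ can be read as a vanishing theorem for $\Delta_{12}\cup\dots\cup\Delta_{1n}$; see \cite{Ina97}. These diagonals are transverse, so that Kodaira-type vanishing is available, as it is for a single smooth subvariety \cite{BEL91,LS12}. Secant varieties lead instead to unions of diagonals which are far from transverse. The general results of \cite{CLPS25,AP25} on secant varieties in dimension at least two are asymptotic in $L$; effective ones have been obtained for the first two secant varieties \cite{CP26,Lac26}.

We prove a single bound for all these ideals. Write $L\succeq L'$ if $L\tens L'^{-1}$ is nef, and fix a very ample line bundle $A$ on $X$.

\medskip\noindent
{\bf Corollary \ref{crl:unions}.} {\it Let $Y\subseteq X^n$ be any reduced union of partial diagonals and let $\mc I$ be the $k$-th ordinary or symbolic power of its ideal. Suppose that
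$$L\succeq K_X\tens A^{2d+k(n-1)}\;,$$
or that $X=\mbb P^d$ and $L=\FS(m)$ with $m\geq k(n-1)$. Then $\mc I\tens L^{\boxtimes n}$ is globally generated and $H^q(X^n,\mc I\tens L^{\boxtimes n})=0$ for $q>0$.}
\medskip

The bound does not depend on $Y$, although the number of components of $Y$ can grow faster than exponentially in $n$. It is a special case of the main theorem, which applies to any expression $f$ in the ideals $\mc I_{\Delta_{ij}}$ built with sums, intersections and products. We attach to $f$ a multigraph $\Gamma_f$ on $\{1,\dots,n\}$. The ideal $\mc I_{\Delta_{ij}}$ gives one edge, edge multiplicities are added in a product, and their \emph{maximum} is taken in a sum or an intersection. Let $\mc M_f$ be the sheaf defined by $f$, and let $\deg_i f$ be the degree of the vertex $i$.

\medskip\noindent
{\bf Theorem \ref{thm:main}.} {\it Suppose that $L_i\succeq K_X\tens A^{2d+\deg_i f}$ for all $i$, or that $(X,A)=(\mbb P^d,\FS(1))$ and $L_i\succeq\FS(\deg_i f)$ for all $i$. Then $\mc M_f\tens(L_1\boxtimes\dots\boxtimes L_n)$ is $0$-regular in the multigraded sense. In particular it is globally generated and has no higher cohomology.}
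\medskip

On projective space this is optimal for every graph: it gives the exact multigraded regularity of $\bigcap\mc I_{\Delta_{ij}}^{m_{ij}}$ for all exponents $m_{ij}$ (proposition \ref{pps:sharp}). For general $X$ the coefficient of $\deg_i f$ cannot be lowered, but we do not know whether the constant $2d$ can be replaced by $d+1$.

The proof starts from an idea of Derksen and Sidman \cite{DS02,DS04}. They bound the regularity of ideals built from linear ideals of a polynomial ring by comparing each ideal with simpler ones; see also \cite{CH03} for products. We use their approximations in the derived category of a product of projective spaces, where they give an induction by deletion and contraction of the edges of $\Gamma_f$. The induction stops at a partial diagonal contained in all the $\Delta_{ij}$ which occur. There we have to control Tor sheaves along a diagonal, akin to the multitors of \cite[Section 2]{Sca15a}. We do not compute them. We only bound their weights, and then apply Griffiths vanishing. No resolution of singularities and no knowledge of generators of the ideals is needed.

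We give three applications. The first answers Scala's question: his regularity bound holds for all $n$, and can be improved (corollary \ref{crl:reg}). The second concerns the Hilbert scheme of a surface. We extend the range of vanishing for powers of determinant line bundles, and we make effective the projective normality theorem of Agostini and Park \cite[Theorem C]{AP25}.

\medskip\noindent
{\bf Theorem \ref{thm:normal}.} {\it If $X$ is a surface and $L\succeq K_X\tens A^{2n+4}$, the embedding of $X^{[n]}$ by $\det L^{[n]}$ is projectively normal.}
\medskip

The third holds in every dimension. Yang \cite{Yan14} proved that each Betti number of $X$ is eventually a polynomial in the degree of the embedding, and Sam \cite{Sam17} proved uniformity results for the syzygies of secant varieties of Veronese embeddings. We obtain an explicit threshold, which does not depend on the order of the secant variety.

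\medskip\noindent
{\bf Theorem \ref{thm:secant}.} {\it Let $t\geq 2$ and embed $X$ by $K_X\tens A^m$. The degree $t$ Betti numbers of the ideal of any secant variety of $X$, and of any symbolic power of this ideal, are polynomials in $m$ for $m\geq 2d+t-1$. For $\mbb P^d$ embedded by $\FS(m)$ the same holds for $m\geq t-1$.}

\begin{conventions}
i). The ground field is $\mbb C$. For a complex of sheaves, $H^q$ denotes hypercohomology. A direct summand of a tensor power of $\Omega_X$ is always one defined by a subrepresentation of $GL_d$.

\noindent
ii). We set $x_+=\max(x,0)$. We write $e_i$ for standard basis vectors, $|b|$ for the sum of the entries of $b$, and $p_i$ for the projections of a product.

\noindent
iii). We denote by $P$ the projective space in which $A$ embeds $X$, and by $P^n$ the product of $n$ copies of $P$. Sheaves on $X^n$ are regarded as sheaves on $P^n$.
\end{conventions}

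\section{Diagonal modules and their graphs}

\subsection{Expressions}
For the application to syzygies we need submodules of trivial bundles as well as ideals.

\begin{defn}
\emph{Expressions} with values in a finite dimensional vector space $V$ are formed by the following rules. Those with values in $\mbb C$ are called \emph{scalar}.
\begin{itemize}
\item Every subspace $W\subseteq V$ is an expression with values in $V$, and every symbol $I_{ij}=I_{ji}$, with $1\leq i<j\leq n$, is a scalar expression.
\item If $g$ and $h$ have values in $V$, so do $g+h$ and $g\cap h$.
\item If $g$ is scalar and $h$ has values in $V$, then $g\cdot h$ has values in $V$.
\end{itemize}
The \emph{multiplicity} $m_{ij}$ equals $1$ on $I_{ij}$, and $0$ on subspaces and on the other symbols. It is extended by
$$m_{ij}(g+h)=m_{ij}(g\cap h)=\max\big(m_{ij}(g),m_{ij}(h)\big)\;,\qquad m_{ij}(g\cdot h)=m_{ij}(g)+m_{ij}(h)\;.$$
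The graph $\Gamma_f$ has $m_{ij}(f)$ edges between $i$ and $j$. We set $\deg_i f=\sum_{j\neq i}m_{ij}(f)$ and $\deg f=(\deg_i f)_i\in\mbb N^n$.
\end{defn}

\begin{notat}
Let $R$ be a commutative $\mbb C$-algebra, with an ideal $I_{ij}$ chosen for each pair such that $m_{ij}(f)>0$. Reading $W$ as $W\tens R$, the expression $f$ defines a submodule $f(R)\subseteq V\tens R$. Its formation commutes with flat base change. Taking $R=\FS_{X^n}$ and $I_{ij}=\mc I_{\Delta_{ij}}$, we obtain the \emph{diagonal module} $\mc M_f\subseteq V\tens\FS_{X^n}$.
\end{notat}

\begin{remark}\label{rmk:unions}
The ideal of $\Delta_\Pi$ is the sum of the $\mc I_{\Delta_{ij}}$ with $i$ and $j$ in the same block. Hence the ideal $\mc I_Y=\bigcap\mc I_{\Delta_\Pi}$ of a reduced union of partial diagonals is defined by an expression with all multiplicities at most $1$. The power $\mc I_Y^k$ and the symbolic power $\mc I_Y^{(k)}=\bigcap\mc I^k_{\Delta_\Pi}$ are defined by expressions with all multiplicities at most $k$, and so with all degrees at most $k(n-1)$.
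\end{remark}

The next lemma provides approximations in the sense of \cite{DS04}.

\begin{lemma}\label{lmm:deletion}
Suppose that $m_{ij}(f)>0$. There is an expression $f'$ with $m_{ij}(f')<m_{ij}(f)$, and with no multiplicity larger than that of $f$, such that for every $R$
$$I_{ij}\,f'(R)\subseteq f(R)\subseteq f'(R)\;.$$
\end{lemma}
\begin{proof}
We define $g'$ recursively for every expression $g$. If $m_{ij}(g)=0$, put $g'=g$. Otherwise put $I_{ij}'=\mbb C$, $(g+h)'=g'+h'$ and $(g\cap h)'=g'\cap h'$. Finally, put $(g\cdot h)'=g'\cdot h$ if $m_{ij}(g)>0$, and $(g\cdot h)'=g\cdot h'$ if not. Each rule preserves the two inclusions and the inequality $m_{ij}(g')\leq(m_{ij}(g)-1)_+$, and increases no multiplicity.
\end{proof}

\subsection{The linear case}
We need a variant of the regularity theorem of \cite[Section 4]{DS04} in which only some of the ideals are counted.

\begin{pps}\label{pps:local}
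Let $R_0$ be a noetherian $\mbb C$-algebra and $U$ a finite dimensional vector space. Grade $R=R_0\tens\Sym U$ by giving $R_0$ degree $0$ and $U$ degree $1$. Suppose that every edge $ij$ of $\Gamma_f$ is declared either \emph{active}, in which case $I_{ij}$ is generated by a subspace $U_{ij}\subseteq U$, or \emph{inactive}, in which case $I_{ij}$ is extended from $R_0$. Let $r$ be the number of active edges, counted with multiplicity. Then the $j$-th homology of the Koszul complex $\Lambda^\bullet U\tens f(R)$ vanishes in degrees greater than $r+j$.
\end{pps}
\begin{proof}
Let $\mathfrak m=UR$. Say that a bounded complex $G$ of graded $R$-modules has property $(R_r)$ if $H^q_{\mathfrak m}(G)_t=0$ for all integers $q,t$ with $q+t>r$. This property passes from $G$ to the cone of $x:G(-1)\to G$, for $x\in U$. The Koszul complex is an iterated cone of this kind. Its cohomology is killed by $\mathfrak m$, so it agrees with its local cohomology. Hence it is enough to prove that $M=f(R)$ has property $(R_r)$. We use induction on $r$.

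Write $U=U'\oplus U''$, where $U'$ is the sum of the $U_{ij}$ over the active edges. Then $M=f(R_0\tens\Sym U')\tens\Sym U''$. The only local cohomology module of $\Sym U''$ has index $\dim U''$ and lives in degrees at most $-\dim U''$. By the K\"unneth formula we may therefore suppose that $U=U'$. If $U=0$, then $M$ lives in degree $0$ and we are done.

Otherwise, choose a basis $x_1,\dots,x_N$ of $U$ with each $x_l$ in some $U_{ij}$. Let $G_l$ be the Koszul complex of $M$ on $x_1,\dots,x_l$. Suppose that $x_{l+1}\in U_{ij}$, take $f'$ as in lemma \ref{lmm:deletion}, and let $G'_l$ be the Koszul complex of $f'(R)$ on $x_1,\dots,x_l$. Multiplication by $x_{l+1}$ factors as
$$G_l(-1)\longrightarrow G'_l(-1)\longrightarrow G_l\;,$$
and the middle term has property $(R_r)$ by induction. Hence $H^q_{\mathfrak m}(G_l)_t\to H^q_{\mathfrak m}(G_{l+1})_t$ is injective for $q+t>r$. In this range $H^q_{\mathfrak m}(M)_t$ thus embeds in $H^q_{\mathfrak m}(G_N)=H^q(G_N)$, which is zero for $q>0$. Finally $H^0_{\mathfrak m}(M)=0$, because $M\subseteq V\tens R$ and $U\neq 0$.
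\end{proof}

\section{Regular complexes on a product of projective spaces}
We extend to complexes the multigraded regularity of Maclagan and Smith \cite{MS04}.

\begin{defn}
Let $a\in\mbb Z^n$. An object $F$ of the bounded derived category of coherent sheaves on $P^n$ is \emph{$a$-regular} if
$$H^q(P^n,F(b))=0\qquad\mbox{whenever $q\geq 1$ and }\ \sum_i(a_i-b_i)_+\leq q\;.$$
A \emph{linear complex} is a bounded complex whose term in degree $-c$ is a direct sum of line bundles $\FS(-b)$ with $b\in\mbb N^n$ and $|b|=c$.
\end{defn}

The $a$-regular objects are closed under extensions, direct summands and the shift $[1]$. They are also $a'$-regular for $a'\in a+\mbb N^n$. By the K\"unneth formula, $\FS_{P^n}$ is $0$-regular.

\begin{remark}\label{rmk:linear}
Let $H=H^0(P,\FS(1))$. The two truncations of the Koszul complex on $P$ give exact sequences
\begin{gather*}
0\to\Omega^l_P\to\Lambda^lH\tens\FS(-l)\to\dots\to H\tens\FS(-1)\to\FS\to 0\;,\\
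\dots\to\Lambda^{l+2}H\tens\FS(-1)\to\Lambda^{l+1}H\tens\FS\to\Omega_P^l(l+1)\to 0\;.
\end{gather*}
Hence $\Omega^l_P[l]$ and $\Omega^l_P(l+1)$ are quasi-isomorphic to linear complexes. The first of these complexes lies in degrees $-l,\dots,0$.
\end{remark}

\begin{lemma}\label{lmm:regular}
Let $F$ be $a$-regular.
\begin{itemize}
\item[a)] The tensor product of $F$ with a linear complex is $a$-regular.
\item[b)] If $\mc J_{ij}$ is the ideal of the diagonal $\{x_i=x_j\}$ of $P^n$, then $\mc J_{ij}\tens^LF$ is $(a+e_i+e_j)$-regular.
\item[c)] If $F$ is a sheaf, then $F(a)$ is globally generated.
\end{itemize}
\end{lemma}
\begin{proof}
By definition $F(-e_i)[1]$ is $a$-regular, and a) follows.

For b) we use Beilinson's resolution of the diagonal \cite{Bei78}. It exhibits $\mc J_{ij}(e_i+e_j)$ as a successive extension of the objects
$$p_i^*\Omega_P^l(l+1)\tens p_j^*\FS(1-l)[l-1]\;,\qquad l\geq 1\;.$$
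These are quasi-isomorphic to linear complexes, so a) applies.

For c), let $b\in a+\mbb N^n$. The cokernel of $H^0(F(b))\tens H^0(\FS(e_i))\to H^0(F(b+e_i))$ embeds in $H^1\big((F\tens p_i^*\Omega^1_P(2))(b-e_i)\big)$, which vanishes by a). Thus the subsheaf generated by the sections of $F(a)$ coincides with $F(a)$ after a large twist, and hence equals $F(a)$.
\end{proof}

\section{Regularity of diagonal modules}

\begin{theorem}\label{thm:main}
Let $f$ be an expression. Suppose that $L_i\succeq K_X\tens A^{2d+\deg_if}$ for all $i$, or that $(X,A)=(\mbb P^d,\FS(1))$ and $L_i\succeq\FS(\deg_if)$ for all $i$. Then $\mc M_f\tens(L_1\boxtimes\dots\boxtimes L_n)$ is $0$-regular on $P^n$. In particular it is globally generated and has no higher cohomology.
\end{theorem}

\begin{notat}
We fix line bundles $B_1,\dots,B_n$ on $X$, and we are in one of two cases:
\begin{itemize}
\item[(I)] $B_i\succeq K_X\tens A^{2d}$ for all $i$;
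\item[(II)] $X=P$ and $B_i=\FS_P$ for all $i$.
\end{itemize}
We put $F_f=\mc M_f\tens(B_1\boxtimes\dots\boxtimes B_n)$. The theorem amounts to saying that $F_f$ is $(\deg f)$-regular.

For a partition $\Pi$ we denote by $P^\Pi$ the product with one factor for each block, and by $\iota_\Pi:P^\Pi\to P^n$ the diagonal embedding. For $a\in\mbb Z^n$, the vector $a_\Pi\in\mbb Z^\Pi$ is obtained by adding the entries in each block. For a block $S$ we put $B_S=\bigotimes_{i\in S}B_i$, and we let $\rho_S\subseteq\mbb C^S$ be the subspace of vectors with sum zero. The conormal bundle of $P^\Pi$ in $P^n$ is $\bigoplus_Sp_S^*\Omega_P\tens\rho_S$, and likewise for $X^\Pi=\Delta_\Pi$ in $X^n$.
\end{notat}

We shall prove the following statement for all $f$ and $\Pi$:
\begin{equation}\label{eq:star}\tag{$\star$}
L\iota_\Pi^*F_f\ \mbox{ is $(\deg f)_\Pi$-regular on $P^\Pi$.}
\end{equation}
The theorem is the case of the partition into singletons.

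\subsection{Partitions whose blocks contain all the edges}
We recall Griffiths' vanishing theorem \cite[Section 7.3.A]{Laz04}. If $E$ is a globally generated vector bundle and $M$ is an ample line bundle on $X$, then $K_X\tens\Sym^tE\tens\det E\tens M$ has no higher cohomology for any $t\geq 0$.

\begin{lemma}\label{lmm:griffiths}
Assume case {\rm (I)}. Let $0\leq u\leq w$ and $b\geq 2w+1-2d$ be integers, and let $T$ be a direct summand of $\Sym^{w-u}(\Omega_X\tens\rho_S)$. Then
$$H^q\big(X,\;T\tens\Lambda^u(\Omega_P|_X\tens\rho_S)[u]\tens B_S\tens A^b\big)=0\qquad\mbox{for $q>0$}\;.$$
\end{lemma}
\begin{proof}
By remark \ref{rmk:linear}, $\Lambda^u(\Omega_P|_X\tens\rho_S)[u]$ is quasi-isomorphic to a complex with a sum of copies of $A^{-c}$ in degree $-c$, for $0\leq c\leq u$. Put $t=w-u$. It is enough to show that $\Sym^t(\Omega_X\tens\rho_S)\tens B_S\tens A^{b-c}$ has no higher cohomology for these $c$.

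The bundle $E=\Omega_X\tens A^2\tens\rho_S$ is globally generated, since $\Omega_P(2)$ is, and $\det E=(K_X\tens A^{2d})^{|S|-1}$. So the bundle in question equals
$$K_X\tens\Sym^tE\tens\det E\tens M\;,\qquad M\succeq A^{2d+b-c-2t}\;.$$
Since $2d+b-c-2t\geq 1+2u-c\geq 1$, Griffiths' theorem applies. When $|S|=1$ this is Kodaira vanishing.
\end{proof}

\begin{pps}\label{pps:base}
Statement \eqref{eq:star} holds if the two ends of every edge of $\Gamma_f$ lie in the same block of $\Pi$.
\end{pps}
\begin{proof}
Let $r_S$ be the number of edges in the block $S$, counted with multiplicity. Then $(\deg f)_\Pi=2r$, where $r=(r_S)_S$.

{\it Step 1. Passing to a graded Koszul complex.} We filter a Koszul complex as in \cite[Chapter IV, A.3]{Ser00}. Let $\mathfrak d$ be the ideal of $P^\Pi$ in $P^n$. Choose an element $i_S$ in each block, and put
$$\mc E=\bigoplus_S\ \bigoplus_{i\in S\setminus\{i_S\}}p_{i_S}^*\Omega_P(1)\tens p_i^*\FS(-1)\;.$$
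The natural map $\mc E\to\FS_{P^n}$ has image $\mathfrak d$, and the rank of $\mc E$ is the codimension of $P^\Pi$. Hence the Koszul complex $\mc K=\Lambda^\bullet\mc E\tens F_f$ represents $\iota_{\Pi*}L\iota_\Pi^*F_f$, and $\mc E|_{P^\Pi}=\mathfrak d/\mathfrak d^2$.

Filter $\mc M_f$ by its intersections with $V\tens\mathfrak d^t\FS_{X^n}$. Let $F^t$ be the resulting filtration of $F_f$, with $F^t=F_f$ for $t\leq 0$. Let $\mc K^t\subseteq\mc K$ be the subcomplex with $\Lambda^j\mc E\tens F^{t-j}$ in degree $-j$. The associated graded complex is $C\tens(\boxtimes_SB_S)$, where
$$C=\Lambda^\bullet\Big(\bigoplus_Sp_S^*\Omega_P|_X\tens\rho_S\Big)\tens\gr\mc M_f$$
is the Koszul complex of $\gr\mc M_f$ as a module over $\Sym(\mathfrak d/\mathfrak d^2)$. It is a complex of sheaves on $X^\Pi$.

This module is finitely generated, so $\mc K^t/\mc K^{t+1}$ is acyclic for $t\gg0$. It follows that $\mc K^t$ itself is acyclic for $t\gg0$. This is clear away from $P^\Pi$. At a point of $P^\Pi$, a cycle of $\mc K^t$ is congruent to a boundary modulo $\mc K^{t'}$ for every $t'$, so it is a boundary by the Artin--Rees lemma and Krull's intersection theorem. We are thus reduced to proving that each graded piece of $C\tens(\boxtimes_SB_S)$ is $2r$-regular on $P^\Pi$.

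{\it Step 2. The module $\gr\mc M_f$.} Consider the ring and ideals
$$R=\Sym\Big(\bigoplus_S\mbb C^d\tens\rho_S\Big)\;,\qquad I_{ij}=\big(\mbb C^d\tens(e_i-e_j)\big)R\quad\mbox{for $i,j$ in the same block.}$$
The group $G=\prod_SGL_d$ acts on $R$ and preserves the $I_{ij}$. Hence it preserves $f(R)$, which is in particular $\mbb N^\Pi$-graded.

Let $(x_S)_S$ be a point of $X^\Pi$, and choose \'etale coordinates $z^S_1,\dots,z^S_d$ near each $x_S$. Near this point of $X^n$, the functions $p_i^*z^S_l-p_{i_S}^*z^S_l$ define a smooth morphism to $\Spec R$. The origin pulls back to $X^\Pi$, and $I_{ij}$ pulls back to $\mc I_{\Delta_{ij}}$. By flatness $\mc M_f$ is locally the pull-back of $f(R)$. So, in the frames $dz^S_l$, we have $\gr\mc M_f=\FS_{X^\Pi}\tens f(R)$. Globally, $\gr\mc M_f$ is therefore the bundle associated with the representation $f(R)$ of $G$ and the frame bundles of the $p_S^*\Omega_X$. Consequently
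$$C=\bigoplus_{w\in\mbb N^\Pi}C_w\;,$$
where the exterior variables $p_S^*\Omega_P|_X\tens\rho_S$ have weight $e_S$. From now on we fix $w$ and put
$$\eta_S=(w_S-r_S)_+\;.$$

{\it Step 3. The cohomology sheaves.} For $\Sigma\subseteq\Pi$, let $C^\Sigma$ be the Koszul complex of $\gr\mc M_f$ formed with the exterior variables of the blocks in $\Sigma$ only. Thus $C^\Pi=C$. We claim that
\begin{equation}\label{eq:amplitude}
\mbox{if $w'_S=w_S$ for all $S\in\Sigma$, then }\ \mc H^{-j}(C^\Sigma_{w'})=0\ \mbox{ for }\ j<\sum_{S\in\Sigma}\eta_S\;.
\end{equation}
Let $\Sigma'=\{S\in\Sigma: w_S>r_S\}$ and $r'=\sum_{S\in\Sigma'}r_S$. Grade everything by the total weight in the blocks of $\Sigma'$, and declare active the edges in these blocks. By proposition \ref{pps:local}, the Koszul complex of $f(R)$ on $\bigoplus_{S\in\Sigma'}\mbb C^d\tens\rho_S$ has no $j$-th homology in degrees greater than $r'+j$.

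Split $\Omega_P|_X\to\Omega_X$ locally. Then $C^\Sigma$ is obtained from this Koszul complex by tensoring with $\FS_{X^\Pi}$ and taking one cone for each remaining exterior variable. These variables have degree $0$ or $1$, so the cones preserve the vanishing. Since $C^\Sigma_{w'}$ lies in degree $r'+\sum_{S\in\Sigma}\eta_S$, this proves \eqref{eq:amplitude}.

{\it Step 4. Case {\rm (II)}.} Here $\Omega_P=\Omega_X$, so $C_w$ is associated with a complex of representations of the reductive group $G$. It is therefore quasi-isomorphic to the sum of its shifted cohomology sheaves. By \eqref{eq:amplitude} it is a sum of direct summands of objects
$$\big(\boxtimes_S\,\Omega_P^{\tens w_S}\big)[j]\;,\qquad j\geq\sum_S\eta_S\;.$$
Now $\Omega_P[1]$ and $\Omega_P(2)$ are quasi-isomorphic to linear complexes. In the block $S$, use the first $\eta_S$ times and the second $w_S-\eta_S\leq r_S$ times. Lemma \ref{lmm:regular} a) then shows that these objects are $2r$-regular.

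{\it Step 5. Case {\rm (I)}.} Let $q\geq 1$ and $b\in\mbb Z^\Pi$. Put $\delta_S=(2r_S-b_S)_+$ and suppose that $\sum_S\delta_S\leq q$. We have to show that
\begin{equation}\label{eq:goal}
H^q\big(X^\Pi,\;C_w\tens\boxtimes_S(B_S\tens A^{b_S})\big)=0\;.
\end{equation}
Let $\Sigma$ be the set of blocks with $\delta_S+2\eta_S\geq 2d$. For $S\notin\Sigma$ we have
\begin{equation}\label{eq:good}
b_S\geq 2r_S-\delta_S\geq 2w_S-2\eta_S-\delta_S\geq 2w_S+1-2d\;,
\end{equation}
while
\begin{equation}\label{eq:bad}
\sum_{S\in\Sigma}(d-\eta_S)\leq\frac12\sum_{S\in\Sigma}\delta_S<q\;.
\end{equation}

Filter $C_w$ by the total exterior degree in the blocks outside $\Sigma$. The graded pieces are direct sums of complexes
$$\bigotimes_{S\notin\Sigma}p_S^*\Lambda^{u_S}(\Omega_P|_X\tens\rho_S)[u_S]\ \tens\ C^\Sigma_{w-u}\;,$$
where $u\in\mbb N^\Pi$ vanishes on $\Sigma$ and $u_S\leq w_S$ for all $S$. The variables of the blocks in $\Sigma$ act on $f(R)$ by maps which commute with $\prod_{S\notin\Sigma}GL_d$. Decomposing $f(R)$ into isotypic components for this group, we write $C^\Sigma_{w-u}$ as a direct sum of complexes
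$$\big(\boxtimes_{S\notin\Sigma}T_S\big)\boxtimes D\;.$$
Here $T_S$ is a nonzero direct summand of $\Sym^{w_S-u_S}(\Omega_X\tens\rho_S)$ and $D$ is a complex on $X^\Sigma$.

We apply the K\"unneth formula to these pieces, twisted as in \eqref{eq:goal}. By \eqref{eq:good} and lemma \ref{lmm:griffiths}, each block outside $\Sigma$ contributes only in degrees at most $0$. By \eqref{eq:amplitude}, the cohomology sheaves of $D$ lie in degrees at most $-\sum_{S\in\Sigma}\eta_S$. Since $\dim X^\Sigma=d\,|\Sigma|$, any twist of $D$ has hypercohomology only in degrees at most $\sum_{S\in\Sigma}(d-\eta_S)$. This is less than $q$ by \eqref{eq:bad}, which proves \eqref{eq:goal}.
\end{proof}

\subsection{Deletion and contraction}

\begin{proof}[Proof of theorem \ref{thm:main}]
We prove \eqref{eq:star} by induction on the number of edges of $\Gamma_f$ plus the number of blocks of $\Pi$. By proposition \ref{pps:base} we may suppose that some edge $ij$ joins two different blocks $S\ni i$ and $S'\ni j$. Let $f'$ be given by lemma \ref{lmm:deletion}, and let $\Pi'$ be obtained from $\Pi$ by merging $S$ and $S'$.

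We have $\mc J_{ij}F_{f'}\subseteq F_f\subseteq F_{f'}$. Hence the multiplication map on $P^n$ factors as
\begin{equation}\label{eq:factor}
\mc J_{ij}\tens^LF_f\longrightarrow\mc J_{ij}\tens^LF_{f'}\longrightarrow F_f\;.
\end{equation}
The diagonal $\{x_i=x_j\}$ meets $P^\Pi$ transversely along $P^{\Pi'}$, so $L\iota_\Pi^*\mc J_{ij}$ is the ideal $\mc J_{SS'}$ of the embedding $\kappa:P^{\Pi'}\to P^\Pi$. Consider the exact triangle
$$\mc J_{SS'}\tens^LL\iota_\Pi^*F_f\longrightarrow L\iota_\Pi^*F_f\longrightarrow\kappa_*L\iota_{\Pi'}^*F_f\stackrel{+1}{\longrightarrow}\;.$$
By \eqref{eq:factor} its first arrow factors through $\mc J_{SS'}\tens^LL\iota_\Pi^*F_{f'}$.

Put $a=(\deg f)_\Pi$. By induction $L\iota_\Pi^*F_{f'}$ is $(a-e_S-e_{S'})$-regular. By lemma \ref{lmm:regular} b), the first arrow therefore factors through an $a$-regular object. Let $q\geq 1$ and $b\in\mbb Z^\Pi$ satisfy $\sum_{T\in\Pi}(a_T-b_T)_+\leq q$. Then the first arrow, twisted by $\FS(b)$, is zero on $H^q$, and we obtain an injection
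$$H^q\big(P^\Pi,(L\iota_\Pi^*F_f)(b)\big)\hookrightarrow H^q\big(P^{\Pi'},(L\iota_{\Pi'}^*F_f)(b')\big)\;,$$
where $b'$ is obtained from $b$ by adding $b_S$ and $b_{S'}$. Since
$$(a_S+a_{S'}-b_S-b_{S'})_+\leq(a_S-b_S)_++(a_{S'}-b_{S'})_+\;,$$
the right hand side vanishes by \eqref{eq:star} for $f$ and $\Pi'$. This proves \eqref{eq:star}. Global generation follows from lemma \ref{lmm:regular} c).
\end{proof}

Together with remark \ref{rmk:unions}, the theorem gives the following.

\begin{crl}\label{crl:unions}
Let $Y\subseteq X^n$ be a reduced union of partial diagonals and let $\mc I$ be $\mc I_Y^k$ or $\mc I_Y^{(k)}$. Suppose that $L\succeq K_X\tens A^{2d+k(n-1)}$, or that $X=\mbb P^d$ and $L=\FS(m)$ with $m\geq k(n-1)$. Then $\mc I\tens L^{\boxtimes n}$ is globally generated and has no higher cohomology.
\end{crl}

\begin{remark}
Restricting to an affine chart, we see that the ideal of any reduced union of partial diagonals in $(\mbb C^d)^n$ is generated by polynomials of degree at most $n-1$ in the coordinates of each point.
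\end{remark}

\subsection{Optimality}

\begin{pps}\label{pps:sharp}
Let $m_{ij}=m_{ji}\geq 0$, and let $\mc I$ be an ideal with $\prod\mc I_{\Delta_{ij}}^{m_{ij}}\subseteq\mc I\subseteq\bigcap\mc I_{\Delta_{ij}}^{m_{ij}}$. If $\mc I\tens(L_1\boxtimes\dots\boxtimes L_n)$ is globally generated, then $L_i\cdot Z\geq\sum_{j\neq i}m_{ij}$ for every $i$ and every integral curve $Z\subseteq X$.

Consequently, on $(\mbb P^d)^n$, the ideal $\bigcap\mc I_{\Delta_{ij}}^{m_{ij}}$ is $a$-regular if and only if $a_i\geq\sum_{j\neq i}m_{ij}$ for all $i$, and $\mc I^k_{\Delta_n}$ is $a$-regular if and only if $a_i\geq k(n-1)$ for all $i$.
\end{pps}
\begin{proof}
Fix distinct smooth points $x_j\in Z$ for $j\neq i$, and let the $i$-th point run over the normalization of $Z$. On this curve $\mc I$ generates the ideal of the divisor $\sum_jm_{ij}x_j$. So the pull-back of $L_i$, twisted down by this divisor, is globally generated, and has nonnegative degree. The second assertion follows by taking for $Z$ a line, and using lemma \ref{lmm:regular} c) and theorem \ref{thm:main}.
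\end{proof}

\section{Applications}
We denote by $\pi:X^n\to X^{(n)}$ the quotient by $\perm_n$, and by $\mc D_L$ the line bundle on $X^{(n)}$ to which $L^{\boxtimes n}$ descends.

\subsection{Regularity of the powers of the big diagonal}

\begin{crl}\label{crl:reg}
Let $\mc I$ be as in corollary \ref{crl:unions}, for instance $\mc I=\mc I^k_{\Delta_n}$. Let $c$ be an integer with $A^c\succeq K_X$. The Castelnuovo--Mumford regularity of $\mc I$ with respect to $A^{\boxtimes n}$ satisfies
$$\reg\mc I\leq(k+d)(n-1)+2d+c\;.$$
For $(X,A)=(\mbb P^d,\FS(1))$ we have $\reg\mc I\leq(k+d)(n-1)$.
\end{crl}
\begin{proof}
Put $m=k(n-1)+2d+c$, or $m=k(n-1)$ for projective space. By theorem \ref{thm:main}, $\mc I$ is $(m,\dots,m)$-regular. Put $u=d(n-1)$. For $1\leq q\leq dn$ we have $n(q-u)\leq q$, and so $H^q(\mc I\tens(A^{m+u-q})^{\boxtimes n})=0$.
\end{proof}

\begin{remark}
For a surface the bound reads $(k+2)(n-1)+4+c$. For $n\geq 2$ this is at most $(k+3)n-k+c$, which is the bound proved in \cite[Corollary 4.10]{Sca15a} for Picard number one and $n\leq 7$. So that bound holds for every $n$. Note that \cite[Theorem 4.8]{Sca15a} also allows products of $(n-1)$-very ample line bundles in place of powers of $A$, which our hypothesis does not cover.
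\end{remark}

\subsection{Determinant line bundles on Hilbert schemes}
In this subsection $X$ is a surface. Let $\mu:X^{[n]}\to X^{(n)}$ be the Hilbert--Chow morphism and put $\mc N=\det\FS_X^{[n]}$, so that $\det L^{[n]}=\mc N\tens\mu^*\mc D_L$. We use two known results. By \cite[Corollary 3.8.3]{Hai01}, the ideal $\mc I_{\Delta_n}$ is generated by alternating functions, and $\mc I^k_{\Delta_n}=\bigcap\mc I^k_{\Delta_{ij}}$. By \cite[Theorem 1.7]{Sca15a},
\begin{equation}\label{eq:scala}
R\mu_*\mc N^k\simeq\pi_*(\mc I^k_{\Delta_n}\tens\sgn^k)^{\perm_n}\;.
\end{equation}

\begin{crl}
If $k\geq 1$ and $L\succeq K_X\tens A^{(k-1)(n-1)+4}$, then $H^q(X^{[n]},\mc N^k\tens\mu^*\mc D_L)=0$ for $q>0$.
\end{crl}
\begin{proof}
We use the parity argument of \cite[Lemma 1.5]{Sca15a}. The transposition $(ij)$ acts on $\mc I^{k-1}_{\Delta_{ij}}/\mc I^k_{\Delta_{ij}}$ by $(-1)^{k-1}$. So a section of $\mc I^{k-1}_{\Delta_n}$ which transforms by $\sgn^k$ lies in every $\mc I^k_{\Delta_{ij}}$, hence in $\mc I^k_{\Delta_n}$. By \eqref{eq:scala}, the group in question is therefore a direct summand of $H^q(X^n,\mc I^{k-1}_{\Delta_n}\tens L^{\boxtimes n})$, which vanishes by corollary \ref{crl:unions}.
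\end{proof}

Kodaira vanishing on $X^{[n]}$ gives the exponent $k(n-1)+1$ \cite[Corollary 4.4]{Sca15a}. The exponent above is smaller as soon as $n\geq 5$.

\begin{theorem}\label{thm:normal}
Let $L_1,\dots,L_k\succeq K_X\tens A^{2n+4}$. Then the multiplication map
$$\bigotimes_{l=1}^kH^0(X^{[n]},\det L_l^{[n]})\longrightarrow H^0\Big(X^{[n]},\bigotimes_{l=1}^k\det L_l^{[n]}\Big)$$
is surjective. In particular, if $L\succeq K_X\tens A^{2n+4}$, the embedding of $X^{[n]}$ by $\det L^{[n]}$ is projectively normal.
\end{theorem}
\begin{proof}
As in \cite{AP25}, we pass to the symmetric variety. Let $\mc A\subseteq\pi_*\FS_{X^n}$ be the sheaf of alternating functions, and let $\mc A^k$ be the subsheaf spanned by products of $k$ of them. Since $\mc A$ generates $\mc I_{\Delta_n}$, averaging over $\perm_n$ identifies the right hand side of \eqref{eq:scala} with $\mc A^k$. Put $M=L_1\tens\dots\tens L_k$. The map in the statement becomes the product of alternating sections
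\begin{equation}\label{eq:mult}
\bigotimes_l\Lambda^nH^0(L_l)\longrightarrow H^0(X^{(n)},\mc A^k\tens\mc D_M)\;,
\end{equation}
as one sees over the open set of reduced subschemes.

Let $Y\subseteq(X^n)^k$ be the reduced locus where the $k$ points of $X^n$ have the same image in $X^{(n)}$, and let $g:Y\to X^{(n)}$ be the projection. Index the factors of $X^{nk}$ by pairs $(l,i)$. Then
$$\mc I_Y=\bigcap_{\tau_1,\dots,\tau_{k-1}\in\perm_n}\ \sum_{l<k}\sum_i\mc I_{\Delta_{(l,i),(l+1,\tau_l(i))}}\;.$$
Every vertex of the graph of this expression has degree at most $2n$. By theorem \ref{thm:main}, the restriction
$$\bigotimes_lH^0(L_l)^{\tens n}\longrightarrow H^0(Y,g^*\mc D_M)$$
is surjective. It remains so on the parts which are alternating under each of the $k$ copies of $\perm_n$.

Let $\mc A'$ be the corresponding part of $g_*\FS_Y$. The scheme $Y$ is reduced and $\perm_n^k$ permutes its components transitively, so restriction to the diagonal copy of $X^n$ is injective on $\mc A'$. For $U\subseteq X$ affine, $\mc A'(U^{(n)})$ is the image of $(\Lambda^n\FS(U))^{\tens k}$. Hence this restriction identifies $\mc A'$ with $\mc A^k$, and \eqref{eq:mult} is surjective.

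For the last assertion, $L$ is the product of $A^n$ and a globally generated line bundle, so it is $n$-very ample. Thus $\det L^{[n]}$ is very ample \cite{CG90}.
\end{proof}

\subsection{Betti numbers of secant varieties}
Let $X$ again have arbitrary dimension, and let $L$ be very ample. The $r$-th secant variety of $X$ in the embedding given by $L$ is the closure of the union of the spans of $r$ points. Let $I_{r,s}(L)\subseteq\Sym H^0(L)$ be the $s$-th symbolic power of its ideal, that is, the ideal of forms vanishing to order at least $s$ along it. We compute Koszul homology by equivariant sheaves on a product, an idea used by Yang \cite{Yan14} for the syzygies of $X$ itself.

\begin{theorem}\label{thm:secant}
Fix $r,s\geq 1$, $j\geq 0$ and $t\geq 2$. There is a coherent sheaf $\mc H$ on $X^{(t)}$, independent of $L$, with the following property. If $L\succeq K_X\tens A^{2d+t-1}$, or if $X=\mbb P^d$ and $L=\FS(m)$ with $m\geq t-1$, then
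$$\Tor_j(I_{r,s}(L),\mbb C)_t\simeq H^0(X^{(t)},\mc H\tens\mc D_L)\;,\qquad H^q(X^{(t)},\mc H\tens\mc D_L)=0\quad\mbox{for $q>0$}\;.$$
Hence, for $L=K_X\tens A^m$, this Betti number is a polynomial in $m$ for $m\geq 2d+t-1$. For $L=\FS_{\mbb P^d}(m)$ it is a polynomial in $m$ for $m\geq t-1$. If it vanishes for $m\gg0$, it vanishes for every $L$ in the stated range.
\end{theorem}
\begin{proof}
{\it Step 1. Polarization.} In the stated range $L$ is very ample. A form $\phi$ of degree $u\geq s$ vanishes to order at least $s$ at $\xi$ if and only if its polarization satisfies
$$\phi(\xi,\dots,\xi,y_1,\dots,y_{s-1})=0\qquad\mbox{for all $y_1,\dots,y_{s-1}$}\;.$$
Since $X$ is nondegenerate, it suffices to take the $y_i$ in the cone over $X$. Write $\xi=\sum_{l=1}^rc_lx_l$ with the $x_l$ in this cone, and expand in the $c_l$. We find that
$$I_{r,s}(L)_u=H^0(X^u,\mc I_{Y_u}\tens L^{\boxtimes u})^{\perm_u}\;,$$
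where $Y_u$ is the reduced locus on which some $u-s+1$ of the coordinates take at most $r$ distinct values. This is a union of partial diagonals. The formula also holds for $u<s$ if we put $Y_u=X^u$.

{\it Step 2. A complex of diagonal modules.} For $T\subseteq\{1,\dots,t\}$, let $\mc I_T\subseteq\FS_{X^t}$ be the pull-back of $\mc I_{Y_{t-|T|}}$ by the projection which forgets the factors in $T$. Then $\mc I_T\subseteq\mc I_{T\setminus\{i\}}$ for $i\in T$. Let $e_T$ be the standard basis of $\Lambda^\bullet\mbb C^t$ and let $\partial$ be the simplicial boundary. The sheaves
$$\mc C_j=\sum_{|T|=j}\mc I_T\cdot\mbb Ce_T\ \subseteq\ \Lambda^j\mbb C^t\tens\FS_{X^t}$$
form an $\perm_t$-equivariant complex under $\partial$. By step 1 and the K\"unneth formula,
$$H^0(\mc C_j\tens L^{\boxtimes t})^{\perm_t}=\Lambda^jH^0(L)\tens I_{r,s}(L)_{t-j}\;.$$
Under this identification $\partial$ moves one factor from the exterior power to the symmetric power, so it is a nonzero multiple of the Koszul differential. The homology of this complex of invariant sections is therefore $\Tor_j(I_{r,s}(L),\mbb C)_t$.

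{\it Step 3. Vanishing.} The sheaves of cycles and boundaries are
$$\mc Z_j=\mc C_j\cap(\ker\partial\tens\FS_{X^t})\;,\qquad\mc B_j=\sum_{|T|=j+1}\mc I_T\cdot\mbb C\,\partial e_T\;.$$
They are diagonal modules defined by expressions with all multiplicities at most $1$, hence with all degrees at most $t-1$. By theorem \ref{thm:main}, their twists by $L^{\boxtimes t}$ have no higher cohomology. So the same is true of $\mc Z_j/\mc B_j$, and taking homology commutes with taking global sections. The sheaf $\mc H=\pi_*(\mc Z_j/\mc B_j)^{\perm_t}$ thus has the required property.

The Betti number equals $\chi(\mc H\tens\mc D_L)$, which is a polynomial in $m$. If it is zero for $m\gg0$, then $\mc H=0$, because $\mc D_A$ is ample.
\end{proof}

\begin{remark}
For projective space the threshold is within one of the best possible. Take $d=s=1$, $j=0$ and $t=r+1\geq 4$. The polynomial is then $\binom{m-r+1}{r+1}$. It is nonzero at $m=t-3$, where the secant variety fills the ambient space.
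\end{remark}

\begin{remark}
The theorem gives a linear bound for each individual vanishing of a Betti number that is known asymptotically, such as those of \cite[Theorem B]{CLPS25}. It does not by itself give property $N_{r+1,p}$, which involves infinitely many degrees $t$.
\end{remark}

\footnotesize
\begin{thebibliography}{CLPS25}

\bibitem[AP25]{AP25}
Daniele Agostini and Jinhyung Park.
\newblock Determinantal ideals of secant varieties.
\newblock arXiv:2510.01895, 2025.

\bibitem[Bei78]{Bei78}
Alexander Beilinson.
\newblock Coherent sheaves on $\mbb P^n$ and problems of linear algebra.
\newblock {\em Funct. Anal. Appl.}, 12:214--216, 1978.

\bibitem[BEL91]{BEL91}
Aaron Bertram, Lawrence Ein, and Robert Lazarsfeld.
\newblock Vanishing theorems, a theorem of Severi, and the equations defining projective varieties.
\newblock {\em J. Amer. Math. Soc.}, 4:587--602, 1991.

\bibitem[CG90]{CG90}
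Fabrizio Catanese and Lothar G\"ottsche.
\newblock $d$-very-ample line bundles and embeddings of Hilbert schemes of $0$-cycles.
\newblock {\em Manuscripta Math.}, 68:337--341, 1990.

\bibitem[CH03]{CH03}
Aldo Conca and J\"urgen Herzog.
\newblock Castelnuovo--Mumford regularity of products of ideals.
\newblock {\em Collect. Math.}, 54:137--152, 2003.

\bibitem[CLPS25]{CLPS25}
Doyoung Choi, Justin Lacini, Jinhyung Park, and John Sheridan.
\newblock Singularities and syzygies of secant varieties of smooth projective varieties.
\newblock arXiv:2502.19703, 2025.

\bibitem[CP26]{CP26}
Doyoung Choi and Jinhyung Park.
\newblock Effective results on projective normality of the first and second secant varieties.
\newblock arXiv:2606.30002, 2026.

\bibitem[DS02]{DS02}
Harm Derksen and Jessica Sidman.
\newblock A sharp bound for the Castelnuovo--Mumford regularity of subspace arrangements.
\newblock {\em Adv. Math.}, 172:151--157, 2002.

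\bibitem[DS04]{DS04}
Harm Derksen and Jessica Sidman.
\newblock Castelnuovo--Mumford regularity by approximation.
\newblock {\em Adv. Math.}, 188:104--123, 2004.

\bibitem[EL93]{EL93}
Lawrence Ein and Robert Lazarsfeld.
\newblock Syzygies and Koszul cohomology of smooth projective varieties of arbitrary dimension.
\newblock {\em Invent. Math.}, 111:51--67, 1993.

\bibitem[Hai01]{Hai01}
Mark Haiman.
\newblock Hilbert schemes, polygraphs and the Macdonald positivity conjecture.
\newblock {\em J. Amer. Math. Soc.}, 14:941--1006, 2001.

\bibitem[Ina97]{Ina97}
S.~P. Inamdar.
\newblock On syzygies of projective varieties.
\newblock {\em Pacific J. Math.}, 177:71--76, 1997.

\bibitem[Lac26]{Lac26}
Justin Lacini.
\newblock Effective syzygies of secant varieties.
\newblock arXiv:2610.10880, 2026.

\bibitem[Laz04]{Laz04}
Robert Lazarsfeld.
\newblock {\em Positivity in algebraic geometry II}.
\newblock Springer, Berlin, 2004.

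\bibitem[LS12]{LS12}
Victor Lozovanu and Gregory~G. Smith.
\newblock Vanishing theorems and the multigraded regularity of nonsingular subvarieties.
\newblock arXiv:1208.0484, 2012.

\bibitem[MS04]{MS04}
Diane Maclagan and Gregory~G. Smith.
\newblock Multigraded Castelnuovo--Mumford regularity.
\newblock {\em J. Reine Angew. Math.}, 571:179--212, 2004.

\bibitem[Sam17]{Sam17}
Steven~V Sam.
\newblock Syzygies of bounded rank symmetric tensors are generated in bounded degree.
\newblock {\em Math. Ann.}, 368:1095--1108, 2017.

\bibitem[Sca15a]{Sca15a}
Luca Scala.
\newblock Notes on diagonals of the product and symmetric variety of a surface.
\newblock arXiv:1510.04889, 2015.

\bibitem[Sca15b]{Sca15b}
Luca Scala.
\newblock Singularities of the isospectral Hilbert scheme.
\newblock arXiv:1510.03071, 2015.

\bibitem[Ser00]{Ser00}
Jean-Pierre Serre.
\newblock {\em Local algebra}.
\newblock Springer, Berlin, 2000.

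\bibitem[Yan14]{Yan14}
David~H. Yang.
\newblock $S_n$-equivariant sheaves and Koszul cohomology.
\newblock {\em Res. Math. Sci.}, 1, Article 10, 2014.

\end{thebibliography}
\end{document}
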